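\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ksl}{k\!\!\!/}
\newcommand{\hc}{\mathrm{H.c.}}

\begin{document}

\title{Bounds on the dipole moments of the tau neutrino from the neutrino mass
in the $SU(4)_L\times U(1)_X$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the magnetic and electric dipole moments of the tau neutrino in the
$SU(4)_L\times U(1)_X$ model with Dirac neutrinos. Up to dimension seven, only
two types of dipole operator couple the neutrino to the photon. Each induces a
one-loop neutrino mass that is finite, nonzero and independent of the Higgs
potential. If the new charged gauge bosons are heavier than 1~TeV and this mass
is not cancelled by tuning, the KATRIN limit gives
$|\mu_{\nu_\tau}|<3.2\times10^{-16}\mu_B$ and
$|d_{\nu_\tau}|<6.2\times10^{-27}\,e\,$cm. These values are nearly five and
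seven orders of magnitude below the limits proposed for the model at linear
colliders, and one order below the general naturalness bound, which makes the
same assumption on tuning. We also bound the moments generated by the gauge and
Higgs bosons of the renormalizable model.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments show that neutrinos are massive, and a massive neutrino
couples to the photon through loops. With standard model (SM) interactions, a
Dirac neutrino of mass $m_\nu$ acquires the magnetic moment \cite{FS}
\begin{equation}
\mu_0=\frac{3eG_Fm_\nu}{8\sqrt2\,\pi^2}
=3.2\times10^{-19}\,\frac{m_\nu}{\rm eV}\,\mu_B ,
\label{mu0}
\end{equation}
where $\mu_B=e/2m_e=1.93\times10^{-11}\,e\,$cm. New particles can enlarge this
moment and can add an electric one.

Table~\ref{tab1} collects the existing limits. Binh, On and Long \cite{BOL}
studied $e^+e^-\to\nu\bar\nu\gamma$ in the $SU(3)_C\times SU(4)_L\times U(1)_X$
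(3-4-1) model \cite{orig,LHL}, with the tau-neutrino moments as free parameters.
Their best values for the ILC and CLIC are
$|\mu_{\nu_\tau}|<1.7\times10^{-11}\mu_B$ and
$|d_{\nu_\tau}|<5.1\times10^{-20}\,e\,$cm. Xenon detectors have since reached
this magnetic moment, and astrophysical limits lie below it.

\begin{table}[ht]
\caption{Existing limits on the magnetic moment of a Dirac tau neutrino. The
supernova entry is the value for $\nu_e$. The last entry is Eq.~(\ref{bell})
with $\delta m_\nu=0.45$~eV.}
\label{tab1}
\begin{center}
\begin{tabular}{l|c|c}
\hline
Method & Limit ($\mu_B$) & Reference\\
\hline\hline
Single photons, L3 & $3.3\times10^{-6}$ & \cite{L3}\\
$\nu_\tau e$ scattering, DONUT & $3.9\times10^{-7}$ & \cite{DONUT}\\
Single photons, 3-4-1 model (projected) & $1.7\times10^{-11}$ & \cite{BOL}\\
Solar neutrinos in xenon detectors & $\sim10^{-11}$ & \cite{xenon}\\
Red giants & $1.2\times10^{-12}$ & \cite{CR}\\
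SN 1987A & $4.8\times10^{-13}$ & \cite{SN}\\
Naturalness of the neutrino mass & $3.6\times10^{-15}$ & \cite{Bell}\\
\hline
\end{tabular}
\end{center}
\end{table}

The strongest entry is theoretical. A dipole operator induces a neutrino mass
$\delta m_\nu$, which cannot exceed the physical mass unless it is cancelled.
From the logarithmic mixing of operators between 1~TeV and the weak scale, Bell
{\it et al.} \cite{Bell} found
\begin{equation}
|\mu_\nu|\lesssim8\times10^{-15}\,\frac{\delta m_\nu}{\rm eV}\,\mu_B ,
\label{bell}
\end{equation}
up to a factor that depends on the ratio of two operator coefficients. Their
estimate of a quadratically divergent graph gives a similar number for a cutoff
of 1~TeV. A limit of order $10^{-15}\mu_B$ remains the benchmark for Dirac
neutrinos \cite{BK}.

In the 3-4-1 model the quadratic divergence is absent. The gauge group contains
Voloshin's symmetry $SU(2)_\nu$, under which $(\nu,\nu^c)$ is a doublet, the
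magnetic moment a singlet and the mass a triplet \cite{Voloshin}. The mass is
then controlled by the breaking of this symmetry. The work closest to ours is
that of Lindner, Radov\v{c}i\'c and Welter \cite{LRW}, on the $SU(3)_L$
realization of Barbieri and Mohapatra \cite{BM}. They estimated the natural
size of the mass splitting of two charged scalars, and concluded that an
observable moment requires tuning.

Here we calculate the relation between mass and moment in the 3-4-1 model,
without specifying the particles that produce the moment. We take the
naturalness criterion from Ref.~\cite{Bell} and the symmetry argument from
Ref.~\cite{Voloshin}. The new results are the finite relation (\ref{main}), the
bounds (\ref{bound}) that follow from it, and the one-loop bound (\ref{ren}) for
the renormalizable model.

Section~\ref{sec2} describes the model. Section~\ref{sec3} contains the
calculations, and Sec.~\ref{sec4} gives the numerical bounds and our
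conclusions.

\section{The 3-4-1 model with right-handed neutrinos}
\label{sec2}

We use the fields and the vacuum of Refs.~\cite{LHL,BOL}. The leptons form three
left-handed quadruplets,
\begin{equation}
f_a=\big(\nu_{aL},\,l_{aL},\,(l_{aR})^c,\,(\nu_{aR})^c\big)^T\sim(1,4,0),
\qquad a=e,\mu,\tau ,
\end{equation}
with electric charge $Q={\rm diag}(0,-1,1,0)$. The scalars are four quadruplets
$(\Phi_1,\dots,\Phi_4)=(\eta,\rho,\phi,\chi)$, with $X=0,1,-1,0$, and a
symmetric decuplet $H$ with $X=0$. Subscripts on $\eta,\rho,\phi,\chi,H$ are
$SU(4)$ indices. The vacuum expectation values (VEVs), made real by rephasing,
are
\begin{equation}
\langle\eta_1,\rho_2,\phi_3,\chi_4\rangle=\frac{(u,v,\omega,V)}{\sqrt2},\qquad
\langle H_{23}\rangle=\frac{v'}2,\qquad
\langle H_{14}\rangle=\frac\epsilon2 ,
\end{equation}
with $v_0^2\equiv u^2+v^2+v'^2=(246~{\rm GeV})^2$.

We assume that the lepton number $L={\rm diag}(1,1,-1,-1)+L'$ is conserved,
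where $L'=-1$ for $\eta,\rho$, $L'=1$ for $\phi,\chi$, and $L'=0$ for $f,H$.
The vacuum respects $L$, so the neutrinos are Dirac particles. The Yukawa term
$-{\cal L}=h_{ab}\overline{f^c_{ai}}f_{bj}H^*_{ij}/\sqrt2+\hc$ gives
\begin{equation}
M_l=\frac{hv'}{\sqrt2},\qquad M_\nu^{\rm tree}=\frac{\epsilon}{v'}M_l .
\label{tree}
\end{equation}
We take $h$ diagonal and positive. For neutrino masses below 1~eV,
$\epsilon/v'<10^{-9}$, and we keep only the leading power of $\epsilon$ in each
quantity.

\subsection{Charged currents}

On a quadruplet the covariant derivative is $\partial-igW-ig_XXB$, where
$W=W^AT^A$ is a traceless Hermitian matrix. The leptons couple through
$g\bar f_i\gamma^\mu f_jW_{ij\mu}$. The singly charged bosons $W,K,X,Y$ are the
entries $W_{12},W_{34},W_{24},W_{13}$ multiplied by $\sqrt2$. Their masses are
\cite{LHL}
\begin{equation}
M_W^2=\frac{g^2v_0^2}4,\quad M_X^2=M_W^2+x,\quad M_Y^2=M_W^2+y,\quad
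M_K^2=M_W^2+x+y,
\end{equation}
with $x=g^2(V^2-u^2)/4$ and $y=g^2(\omega^2-v^2)/4$. In particular,
\begin{equation}
M_W^2+M_K^2=M_X^2+M_Y^2 .
\label{sum}
\end{equation}

The first pair couples as
\begin{equation}
{\cal L}=\frac g{\sqrt2}\left(\bar\nu_L\gamma^\mu l_LW^+_\mu
-\bar\nu_R\gamma^\mu l_RK^+_\mu\right)+\hc ,
\label{cc}
\end{equation}
and its squared mass matrix has the off-diagonal entry $g^2v'\epsilon/2$. The
couplings and mixing of the pair $(Y,X)$ follow by exchanging the indices
$2\leftrightarrow3$ and the fields $\rho\leftrightarrow\phi$. This replaces $l$
by $l^c$.

\subsection{Neutral currents}

Let $s_W=\sin\theta_W$ and $\beta=1-4s_W^2>0$, so that $e=gs_W$ and
$g_X=gs_W/\sqrt\beta$. We write the diagonal part of $W$ as
\begin{equation}
\frac p2\,{\rm diag}(1,0,0,-1)+\frac q2\,{\rm diag}(0,1,-1,0)
+\frac n{2\sqrt2}\,{\rm diag}(1,-1,-1,1),
\end{equation}
and separate the photon $A$ by
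\begin{equation}
q=\beta z-2s_WA,\qquad B=\sqrt\beta\,(A+2s_Wz).
\label{qB}
\end{equation}
Since $q^2+B^2=A^2+\beta z^2$, the kinetic term of $z$ carries a factor $\beta$.
The fields $\nu_L$ and $\nu_R$ couple to $gW_{11}$ and $-gW_{44}$. The sum of
these two couplings is $gp$.

The Higgs kinetic terms give the mass term
\begin{equation}
2{\cal L}=x\Big(p-\frac n{\sqrt2}\Big)^2+y\Big(z+\frac n{\sqrt2}\Big)^2
+r_1p^2+r_2z^2+r_3n^2 .
\label{nmass}
\end{equation}
Here $r_1=g^2u^2/2$, $r_2=g^2v^2/2$ and $r_3=g^2(u^2+v^2+2v'^2)/4$, so that
$0\le r_i\le2M_W^2$. The eigenstates are the $Z$ boson and two heavy bosons
$Z_2,Z_3$.

We shall need only the mixed propagator of $p$ and $z$. At Euclidean momentum
squared $t$, put $t_1=t+r_1$, $t_2=\beta t+r_2$ and $t_3=t+r_3$. The inverse
transverse propagator of $(p,z,n)$ is
\begin{equation}
\begin{pmatrix}
t_1+x&0&-x/\sqrt2\\ 0&t_2+y&y/\sqrt2\\ -x/\sqrt2&y/\sqrt2&t_3+(x+y)/2
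\end{pmatrix}.
\end{equation}
Its $(p,z)$ cofactor is $-xy/2$. Writing its determinant as $xyR(t)$, we find
\begin{equation}
\langle pz\rangle=-\frac1{2R(t)},\qquad
R=\frac{t_1t_2t_3}{xy}+\frac{t_2(2t_3+t_1)}{2y}+\frac{t_1(2t_3+t_2)}{2x}
+t_3+\frac{t_1+t_2}2 .
\label{R}
\end{equation}

\section{The dipole moments and the neutrino mass}
\label{sec3}

The dipole moments form a complex matrix $\lambda$ in flavor space,
\begin{equation}
{\cal L}=-\bar\nu_RM_\nu\nu_L
+\tfrac12\,\bar\nu_R\lambda\,\sigma^{\mu\nu}\nu_LF_{\mu\nu}+\hc
\end{equation}
For one flavor with a real mass, $\mu={\rm Re}\,\lambda$ and
$|d|=|{\rm Im}\,\lambda|$. In general an experiment with tau neutrinos measures
\begin{equation}
\mu_{\nu_\tau}^2+d_{\nu_\tau}^2=\sum_a|\lambda_{a\tau}|^2\le\|\lambda\|^2 ,
\label{eff}
\end{equation}
where $\|\cdot\|$ is the largest singular value. The largest neutrino mass is
$m=\|M_\nu\|$.

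\subsection{Dipole operators}

If $\lambda$ is a free parameter, as in Ref.~\cite{BOL}, it must come from a
gauge invariant operator. A dipole operator is a product of
$\overline{f^c_{ai}}\sigma^{\mu\nu}f_{bj}$, one field strength and a product $S$
of scalars. Invariance under the center of $SU(4)$, under $U(1)_X$ and under $L$
leaves $S=H$ at dimension six and $S=\eta\chi^T$ or $\rho\phi^T$ at dimension
seven, together with their conjugates. In each case $S$ has two indices, and its
VEV lies in the index pairs $(1,4)$ or $(2,3)$.

Consider first the field strength $W_{\mu\nu}$. With a conjugate $S$, every
invariant has $W_{\mu\nu}$ acting on a lepton. Such a term does not couple the
photon to two neutrinos, since $Q$ annihilates both $\nu$ and $\nu^c$.

With $S$ itself, the four indices are contracted with $\varepsilon^{ijkl}$, and
$W_{\mu\nu}$ acts on one of them. The four resulting terms sum to zero because
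$W$ is traceless. In two of them $W$ acts on a lepton, so one further structure
remains:
\begin{equation}
{\cal O}_W=\varepsilon^{ijkl}E_{ij}^{\mu\nu}\,(W_{\mu\nu}S)_{kl},\qquad
E^{\mu\nu}_{ij}=c_{ab}\,\overline{f^c_{ai}}\sigma^{\mu\nu}f_{bj},\qquad S=S^T .
\end{equation}
Fermi statistics makes $c$ symmetric and $E_{ij}=-E_{ji}$. The neutrino term
$E_{14}$ multiplies $(WS)_{23}-(WS)_{32}$. It contains the photon only if
$\langle S_{23}\rangle\ne0$, that is, for $S=H$ or $S=\rho\phi^T+\phi\rho^T$.

Inserting this VEV and suppressing Lorentz indices, we obtain
\begin{equation}
{\cal O}_W=2\langle S_{23}\rangle\left[-E_{41}\,q+E_{42}W_{12}-E_{31}W_{43}
-E_{43}W_{13}+E_{21}W_{42}\right].
\label{OW}
\end{equation}
Here $E_{41}=\bar\nu_Rc\,\sigma\nu_L$, $E_{42}=\bar\nu_Rc\,\sigma l_L$ and
$E_{31}=\bar l_Rc\,\sigma\nu_L$. By Eq.~(\ref{qB}) the dipole matrix is
$\lambda_W=8s_W\langle S_{23}\rangle c$. Gauge invariance thus ties the photon
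coupling to dipole couplings of all four singly charged bosons.

The operators with $B_{\mu\nu}$ have the neutrino component
\begin{equation}
{\cal O}_B\supset\tfrac12\,\bar\nu_R\lambda_B\sigma^{\mu\nu}\nu_L\,
(F_{\mu\nu}+2s_Wz_{\mu\nu}),
\label{OB}
\end{equation}
whatever their scalar factor. Their other components will not matter, because
$B$ mixes only with diagonal gauge fields. The total dipole matrix from
operators of dimension six and seven is $\lambda=\lambda_W+\lambda_B$.

\subsection{The induced mass}

In a one-loop mass graph, the gauge line of the dipole vertex must be internal.
If the other internal line at that vertex is a boson, the graph is
$\bar\nu_R\sigma^{\mu\nu}\nu_L$ times a momentum independent antisymmetric
tensor, and it vanishes. Only graphs with one gauge boson and one lepton in the
loop remain, with all scalars replaced by their VEVs. The Higgs potential
therefore does not enter. Nor does the gauge parameter, since
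$\sigma^{\mu\nu}k_\mu k_\nu=0$.

Take a real vector field $C_\mu$ of mass $M_C$, with matrix couplings
\begin{equation}
{\cal L}=\bar\psi\gamma^\mu(g_LP_L+g_RP_R)\psi\,C_\mu
+\left(\tfrac12\bar\psi_R\,\zeta\,\sigma^{\mu\nu}\psi_LC_{\mu\nu}+\hc\right).
\end{equation}
We neglect the lepton masses in the loop. At zero external momentum,
\begin{equation}
-i\,\delta M=\int\!\frac{d^4k}{(2\pi)^4}\frac{-i}{k^2-M_C^2}\frac{i^3}{k^2}
\left[\zeta g_L(-i\sigma^{\mu\nu}k_\nu)\ksl\gamma_\mu
+g_R\zeta\,\gamma_\mu\ksl\,(i\sigma^{\mu\nu}k_\nu)\right].
\end{equation}
Because $i\sigma^{\mu\nu}k_\nu=k^\mu-\gamma^\mu\ksl=\ksl\gamma^\mu-k^\mu$, both
Dirac structures equal $3k^2$. After Wick rotation,
\begin{equation}
\delta M=-\frac3{16\pi^2}\,(\zeta g_L+g_R\zeta)\int\frac{t\,dt}{t+M_C^2}.
\label{master}
\end{equation}

We apply this to Eq.~(\ref{OW}), where each vertex has
$\zeta=\pm\lambda_W/2s_W$. The $W$ graph has a positive dipole coupling and a
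positive gauge coupling. In the $K$ graph both are negative, by
Eqs.~(\ref{OW}) and (\ref{cc}), so the two graphs add. The bracket in
Eq.~(\ref{OW}) is odd under $2\leftrightarrow3$, so the $Y$ and $X$ graphs have
the opposite sign. Each charged propagator is
$\langle W_{ij}W_{ji}\rangle=1/[2(t+M_{ij}^2)]$. The neutral graphs involve
$-\langle pq\rangle=\beta/2R$. Altogether,
\begin{equation}
\delta M_\nu=-\frac{3g\lambda_W}{64\pi^2s_W}\int_0^\infty\! t\,dt\left[
\frac1{t+M_W^2}+\frac1{t+M_K^2}-\frac1{t+M_X^2}-\frac1{t+M_Y^2}
+\frac\beta{R(t)}\right].
\label{dMW}
\end{equation}

The quadratic divergence cancels among the first four terms. The logarithmic
divergence cancels by Eq.~(\ref{sum}). The last term converges because $R$ is
cubic in $t$. The charged and neutral integrals are
\begin{align}
J_C&=M_W^2\ln M_W^2+M_K^2\ln M_K^2-M_X^2\ln M_X^2-M_Y^2\ln M_Y^2\nonumber\\
&=\int_0^x\!d\xi\int_0^y\!\frac{d\xi'}{M_W^2+\xi+\xi'},\label{JC}\\
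J_B&=\int_0^\infty\frac{t\,dt}{R(t)} .
\end{align}

For ${\cal O}_B$ only the neutral graphs exist. In Eq.~(\ref{master}) the product
of couplings and propagator becomes
$2s_Wg\lambda_B\langle pz\rangle=-e\lambda_B/R$. Adding this to
Eq.~(\ref{dMW}) gives our main relation,
\begin{equation}
\boxed{\;\delta M_\nu=\frac{3e}{16\pi^2}\left(J_B\lambda_B-J_W\lambda_W\right),
\qquad J_W=\frac{J_C+\beta J_B}{4s_W^2}\;}
\label{main}
\end{equation}
For $x,y>0$ both $J_C$ and $J_B$ are positive, so the charged and neutral graphs
cannot cancel.

Two checks are available. The mass vanishes at $V=u$, where the vacuum is
symmetric under the exchange of $\nu$ and $\nu^c$, as Voloshin's argument
requires. For $x,y\to\infty$ at fixed $t$ one has
$R\to2c_W^2(t+M_W^2/c_W^2)$, with $c_W^2=1-s_W^2$. This reproduces the $Z$ pole
and the SM graph for a hypercharge dipole.

\subsection{Lower bounds on the integrals}

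Let $M=\min(M_X,M_Y)\ge1$~TeV and $x_0=M^2-M_W^2$. Then $x_0>0.9935M^2$ and
$w\equiv M_W^2/x_0<0.0066$. By Eqs.~(\ref{R}) and (\ref{JC}), both integrals
increase with $x$ and $y$, so it suffices to take $x=y=x_0$. The integral $J_C$
decreases with $w$, and hence
\begin{equation}
J_C\ge x_0\left[w\ln w+(2+w)\ln(2+w)-2(1+w)\ln(1+w)\right]>1.35\,x_0 .
\end{equation}

For $J_B$ we use $s_W^2\ge0.23126$, that is, $\beta<0.075$. In units $x_0=1$ put
$\bar t=t+0.014$. Then $t_1,t_3\le\bar t$ and $t_2\le0.075\,\bar t+0.013$, so
\begin{align}
R&\le0.075\,\bar t^{\,3}+1.163\,\bar t^{\,2}+1.5635\,\bar t+0.0065\nonumber\\
&\le0.075\,(\bar t+0.006)(\bar t+1.506)(\bar t+14.106).
\end{align}
The second inequality holds coefficient by coefficient. With
$(a_1,a_2,a_3)=(0.02,\,1.52,\,14.12)$, partial fractions give
\begin{equation}
\frac{J_B}{x_0}\ge\frac1{0.075}\sum_i\frac{a_i\ln a_i}{\prod_{j\ne i}(a_j-a_i)}
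=\frac{-0.0037-0.0337+0.2104}{0.075}>2.3 .
\end{equation}
Since $4s_W^2<1$, we have $J_W>J_C$. For all values of the VEVs with
$M\ge1$~TeV, therefore,
\begin{equation}
J_W>1.34\,M^2,\qquad J_B>2.28\,M^2 .
\label{Jlow}
\end{equation}

\subsection{Moments of the renormalizable model}

We now omit the dipole operators and find the moment that the fields of the
model generate themselves. Flavor is then conserved, and
$m_\nu=m_\tau\epsilon/v'$ for the tau neutrino. In this subsection we need the
Higgs potential,
\begin{align}
U={}&U_0+\sum_{i<j}\kappa_{ij}|\Phi_i^\dagger\Phi_j|^2
+\sum_i\kappa_i\Phi_i^\dagger HH^\dagger\Phi_i
+\kappa_H{\rm Tr}\big[(HH^\dagger)^2\big]\nonumber\\
&+\left[\kappa_0\,\varepsilon^{ijkl}\eta_i\rho_j\phi_k\chi_l+\kappa_D\det H
+C_1\eta^\dagger H\chi^*+C_2\rho^\dagger H\phi^*+\hc\right],
\label{pot}
\end{align}
where $U_0$ depends only on the norms of the five multiplets.

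Let $P$ be the parity that acts as ${\rm diag}(1,1,1,-1)$ on $SU(4)$ indices and
also sends $\chi\to-\chi$. It reverses $\nu_R$ and so protects the neutrino
mass. Equation~(\ref{pot}) is the most general renormalizable potential that
conserves $L$ and breaks $P$ only softly, through $C_1$. It omits the $P$-odd
quartic terms $(\eta^\dagger\rho)(\chi^\dagger\phi)$ and
$(\eta^\dagger\phi)(\chi^\dagger\rho)$.

We use two known one-loop results in the unitary gauge \cite{loops}. A gauge
boson with real couplings $\bar\nu\gamma^\mu(g_LP_L+g_RP_R)\tau\,C^+_\mu+\hc$
gives
\begin{equation}
\lambda=\frac e{32\pi^2M_C^2}\left[3m_\nu(g_L^2+g_R^2)-8m_\tau g_Lg_R\right].
\label{vec}
\end{equation}
The relative corrections are of order $(m_\tau^2/M_C^2)\ln(M_C^2/m_\tau^2)$,
below one percent, and we drop them. A scalar of squared mass $s$, with
$-{\cal L}=y_L\bar\tau_R\nu_LS^-+y_R\bar\nu_R\tau_LS^++\hc$, gives
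\begin{gather}
\lambda=-\frac e{32\pi^2}\left[m_\nu(|y_L|^2+|y_R|^2)\,G(s)
+2m_\tau y_Ly_R\,F(s)\right],\label{sca}\\
\{F,G\}=\int_0^1d\xi\,\frac{\{\xi,\ \xi(1-\xi)\}}{\xi m_\tau^2+(1-\xi)s}.\nonumber
\end{gather}
Both results change sign when $\tau$ is replaced by $\tau^c$.

Summing Eq.~(\ref{vec}) over a mixed pair replaces $1/M_C^2$ by the inverse of
the squared mass matrix. For $(W,K)$ this gives
\begin{equation}
\sum\frac{g_L^2+g_R^2}{M_C^2}=\frac{g^2(M_W^2+M_K^2)}{2M_W^2M_K^2},\qquad
\sum\frac{g_Lg_R}{M_C^2}=\frac{g^4v'\epsilon}{4M_W^2M_K^2}.
\end{equation}
We subtract the same expressions for $(Y,X)$, and use Eq.~(\ref{sum}),
$m_\tau\epsilon=m_\nu v'$ and $M_X^2M_Y^2-M_W^2M_K^2=xy$. The gauge contribution
factorizes:
\begin{equation}
\lambda_{\rm gauge}=\mu_0\left(1+\frac{M_W^2-\frac43g^2v'^2}{M_K^2}\right)
\left(1-\frac{M_W^2}{M_X^2}\right)\left(1-\frac{M_W^2}{M_Y^2}\right).
\label{gauge}
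\end{equation}
It is real, and for $M\ge1$~TeV it lies between $0$ and $\mu_0$, because
$M_X<M_K$.

The singly charged scalars split into a sector with $L=0$ and one with $|L|=2$.
The exchange $2\leftrightarrow3$, $\rho\leftrightarrow\phi$ maps one to the
other. In the first sector the positive fields $\eta_2^*$, $\rho_1$ and
$S_L=\sqrt2H_{13}$ are $P$-even, while $\phi_4^*$, $\chi_3$ and
$S_R=\sqrt2H_{24}^*$ are $P$-odd. The lepton couplings are
$h_\tau(\bar\tau_R\nu_LS_L^*+\bar\nu_R\tau_LS_R)$. The terms of $U$ that mix even
and odd fields are
\begin{align}
&\frac{C_1}2\left(V\eta_2^*S_R^*+uS_L\chi_3^*+v'\eta_2^*\chi_3^*\right)
+\frac\epsilon4\big[\kappa_1u\,\eta_2^*S_R^*+\kappa_2v\,\rho_1S_R^*\nonumber\\
&\qquad+\kappa_3\omega S_L\phi_4+\kappa_4VS_L\chi_3^*
+(2\kappa_H-\kappa_D)v'S_LS_R^*\big]+\hc
\end{align}

Stationarity of $U$ in $H_{14}$ makes $C_1$ proportional to $\epsilon$, and we
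write $|C_1|=2\epsilon m_\epsilon^2/uV$. For real couplings, $m_\epsilon^2$ is
the diagonal squared mass of ${\rm Re}\,H_{14}$. Let $\kappa$ be the largest of
$|\kappa_1|,\dots,|\kappa_4|$ and $|2\kappa_H-\kappa_D|$. In either sector, the
odd-even block of the squared mass matrix ${\cal M}^2$ then has Frobenius norm
at most $\epsilon\Lambda_S$, where
\begin{equation}
\Lambda_S=\frac{m_\epsilon^2}u\sqrt{1+\frac{v_0^2}{V^2}}
+\frac\kappa4\sqrt{V^2+\omega^2+v_0^2}.
\end{equation}

The scalar loops can now be bounded without diagonalizing ${\cal M}^2$. Let
$M_S\gg m_\tau$ be the mass of the lightest physical singly charged scalar. Set
$\tilde F(s)=F(s)$ for $s\ge M_S^2$, and $\tilde F(0)=0$ to remove the Goldstone
bosons. The sum over physical states is
\begin{equation}
\sum y_Ly_RF=h_\tau^2\,[\tilde F({\cal M}^2)]_{RL}.
\end{equation}
From its integral, $F$ is decreasing, $|F'|\le F/s$, and
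$F\le\ln(s/m_\tau^2)/s$ for $s\ge10m_\tau^2$. Any two eigenvalues of
${\cal M}^2$, including zero, therefore satisfy
\begin{equation}
|\tilde F(s_i)-\tilde F(s_j)|\le\ell\,|s_i-s_j|,\qquad
\ell=\frac1{M_S^4}\ln\frac{M_S^2}{m_\tau^2}.
\end{equation}

In the eigenbasis, the commutator $[\tilde F({\cal M}^2),P]$ has entries
$(\tilde F(s_i)-\tilde F(s_j))P_{ij}$. Its Frobenius norm is thus at most $\ell$
times that of $[{\cal M}^2,P]$. A commutator with $P$ selects the odd-even
blocks, so $|[\tilde F({\cal M}^2)]_{RL}|\le\ell\epsilon\Lambda_S$. With
$h_\tau\epsilon=\sqrt2m_\nu$, the $F$ terms of both sectors together are at most
$2\sqrt2\,e\,m_\nu h_\tau m_\tau\ell\Lambda_S/16\pi^2$ in modulus.

The $G$ terms of the two sectors have opposite signs, and $0\le G\le1/2s$. Their
sum is at most $em_\nu h_\tau^2/32\pi^2M_S^2$ in modulus. Adding
Eq.~(\ref{gauge}), and using $\mu_0=3em_\nu/16\pi^2v_0^2$ and $2\sqrt2<3$, we
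obtain
\begin{equation}
\sqrt{\mu_{\nu_\tau}^2+d_{\nu_\tau}^2}\le\mu_0\left[1+\frac{h_\tau^2v_0^2}{6M_S^2}
+\frac{h_\tau m_\tau v_0^2\Lambda_S}{M_S^4}\ln\frac{M_S^2}{m_\tau^2}\right].
\label{ren}
\end{equation}

\section{Results}
\label{sec4}

KATRIN finds $m_\beta<0.45$~eV at 90\% C.L.\ \cite{KATRIN}. With the measured
mass splittings this gives $m<0.453$~eV. We use $\alpha=1/137$; its value at the
TeV scale would give slightly stronger bounds.

The condition $M\ge1$~TeV is mild. Restricting Eq.~(\ref{nmass}) to the plane
$z=-n/\sqrt2$, the min-max principle gives $M_{Z_2}^2\le3x/2+2M_W^2$ for the
lighter new neutral boson. The benchmarks of Ref.~\cite{BOL} have
$M_{Z_2}\ge20M_Z$, and hence $M_X>1.4$~TeV. The $Y$ boson is nearly degenerate
with the doubly charged bilepton, for which an LHC recast in the related 3-3-1
model gives a lower limit of 1.3~TeV \cite{bilepton}.

Following Ref.~\cite{Bell}, we require that neither term of Eq.~(\ref{main})
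exceed $m$ in norm. This means
$\|\lambda_{W,B}\|/\mu_B\le8\pi m_em/(3\alpha J_{W,B})$, and Eq.~(\ref{Jlow})
gives
\begin{equation}
\|\lambda_W\|<4.4\times10^{-16}\mu_B\,\frac m{\rm eV}
\Big(\frac{\rm TeV}M\Big)^2,\qquad
\|\lambda_B\|<2.6\times10^{-16}\mu_B\,\frac m{\rm eV}
\Big(\frac{\rm TeV}M\Big)^2 .
\label{bound}
\end{equation}
By Eq.~(\ref{eff}), these bound the magnetic and electric moments at the same
time, transition moments included. The values are listed in Table~\ref{tab2}. If
cancellations to one part in $N$ are accepted, the bounds grow by a factor $N$.

\begin{table}[ht]
\caption{One-loop bounds for $m=0.453$~eV. The first two blocks bound the
moments due to dipole operators, from Eq.~(\ref{bound}). The last block follows
from Eq.~(\ref{ren}) with $h_\tau\le1$ and $\Lambda_S\le100$~TeV. The latter
holds, for example, if $m_\epsilon\le3$~TeV, $u\ge100$~GeV, $\kappa\le4$ and
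$V,\omega$ lie between 3 and 5~TeV.}
\label{tab2}
\begin{center}
\begin{tabular}{l|l|c|c}
\hline
Origin of the moment & Mass scale & $|\mu_{\nu_\tau}|$ ($\mu_B$)
& $|d_{\nu_\tau}|$ ($e\,$cm)\\
\hline\hline
One operator type & $M=1$ TeV & $2.0\times10^{-16}$ & $3.9\times10^{-27}$\\
 & $M=1.3$ TeV & $1.2\times10^{-16}$ & $2.3\times10^{-27}$\\
 & $M=3$ TeV & $2.3\times10^{-17}$ & $4.3\times10^{-28}$\\
\hline
Both operator types & $M=1$ TeV & $3.2\times10^{-16}$ & $6.2\times10^{-27}$\\
 & $M=1.3$ TeV & $1.9\times10^{-16}$ & $3.7\times10^{-27}$\\
 & $M=3$ TeV & $3.6\times10^{-17}$ & $6.8\times10^{-28}$\\
\hline
Renormalizable model & $M_S=100$ GeV & $1.3\times10^{-16}$ & $2.5\times10^{-27}$\\
 & $M_S=300$ GeV & $2.2\times10^{-18}$ & $4.2\times10^{-29}$\\
 & $M_S=1$ TeV & $1.7\times10^{-19}$ & $3.3\times10^{-30}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The weakest row of Table~\ref{tab2} improves on Ref.~\cite{BOL} by a factor
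$5\times10^4$ for the magnetic moment and $8\times10^6$ for the electric moment.
It is more than three orders of magnitude below the astrophysical limits. At
equal neutrino mass it is 11 times below Eq.~(\ref{bell}), and for one operator
type the factor is 18. The gain comes from the heavy gauge bosons, whose
contribution grows as $M^2$ where that of the SM bosons grows as $\ln M$.

The bound on $\lambda_W$ is close to optimal. Take $M_X=M_Y=M$ and
$\beta=0.075$. Dropping $M_W^2$ and $r_i$ from the integrals shows that
$J_C<1.39M^2$ and $J_B<2.42M^2$, so $J_W<1.7M^2$. Now let ${\cal O}_W$ be the
only source of neutrino mass. Since $c$ is an arbitrary symmetric matrix, it can
reproduce any masses and mixing angles without cancellation, and then
$\|\lambda_W\|=16\pi^2m/(3eJ_W)$. The first coefficient in Eq.~(\ref{bound})
therefore cannot be lowered by more than a factor 1.3.

Part of the result needs no naturalness assumption. Suppose that ${\cal O}_W$ is
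the only addition to the model with the potential (\ref{pot}). To the order of
our calculation,
\begin{equation}
M_\nu=\frac\epsilon{v'}M_l-\frac{3eJ_W}{16\pi^2}\lambda_W .
\end{equation}
The first term is diagonal, so the off-diagonal entries of $\lambda_W$ obey
Eq.~(\ref{bound}) for any $\epsilon$. If $(\lambda_W)_{\mu\mu}=0$, as when only
the tau neutrino is given a moment, then $|\epsilon/v'|\le m/m_\mu$. The bound on
$|(\lambda_W)_{\tau\tau}|$ is then at most $1+m_\tau/m_\mu$ times larger. It
equals $3.6\times10^{-15}\mu_B$ at $M=1$~TeV, however $\epsilon$ is tuned.

Moments of this size are out of reach of single photon searches. Consider the
cross section of Ref.~\cite{BOL} at $\sqrt s=1$~TeV and $M_{Z_{2,3}}=20M_Z$. The
cuts used there give $\int E_\gamma dE_\gamma\,d\cos\theta_\gamma
=7.0\times10^3~{\rm GeV}^2$, and each sum $g_V^2+g_A^2$ is below one. That
formula therefore implies
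\begin{equation}
\sigma\le\frac{\alpha^2(\mu_{\nu_\tau}^2+d_{\nu_\tau}^2)}{192\pi s_W^4c_W^4}
\sum_{i=1}^3\frac{(7.0\times10^3~{\rm GeV}^2)\,s}{(s-M_{Z_i}^2)^2}
<4\times10^{-8}\,(\mu_{\nu_\tau}^2+d_{\nu_\tau}^2).
\end{equation}
With $\mu_B=296~{\rm GeV}^{-1}$ and 2000~fb$^{-1}$, even
$\mu_{\nu_\tau}=1.7\times10^{-11}\mu_B$ yields fewer than $10^{-9}$ events. We
thus do not recover the sensitivity quoted in Ref.~\cite{BOL}, and have used it
only as a point of comparison.

Our bounds are one-loop theoretical constraints on this model and do not replace
the measurements in Table~\ref{tab1}. They do not cover Majorana neutrinos or
operators of dimension eight and higher. Equation~(\ref{ren}) concerns the
renormalizable model with one decuplet, which by Eq.~(\ref{tree}) has no lepton
mixing. Equations~(\ref{main}) and (\ref{bound}) allow arbitrary mixing, and
hold for every $L$-conserving potential with the stated vacuum.

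To conclude, Voloshin's symmetry in the 3-4-1 model makes the mass induced by a
neutrino dipole moment finite and calculable, and this mass grows with the
squared masses of the new gauge bosons. When these bosons are heavier than
1~TeV and there is no tuning, dipole operators up to dimension seven give
$|\mu_{\nu_\tau}|<3.2\times10^{-16}\mu_B$ and
$|d_{\nu_\tau}|<6.2\times10^{-27}\,e\,$cm.

\end{document}
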